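# Exact fixed point and renormalization flow of the moving glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** A periodic structure driven over a random substrate is believed to be described at zero temperature, in $d\le3$, by the moving glass fixed point of Le Doussal and Giamarchi. This fixed point has so far been obtained at one loop in $3-d$, or from a truncated effective action. We derive it without approximation from the moving glass equation on a lattice, with longitudinal elasticity and bounded disorder, at all velocities above an explicit threshold. We prove that (i) in $d=1,2,3$, at fixed disorder strength, the renormalized correlator tends to a cusped parabola whose amplitude is explicit and independent of the bare disorder; (ii) all correlation functions of the transverse jumps of the channels are asymptotically those of a forest of coalescing random walks; (iii) in $d=3$ the functional renormalization group equation is the exact weak disorder limit at all scales, including those beyond the dynamical Larkin length, where the cusp appears. The static state is unique throughout, so the cusp occurs without metastability.

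## I. Introduction

Vortex lattices, Wigner crystals and other periodic media become more ordered when they are driven rapidly over impurities. Giamarchi and Le Doussal [1] observed that motion does not average out the disorder coupled to density modulations transverse to the velocity. The particles then follow rough static channels, and the resulting state was named the moving glass.

The central result of the theory [2] (see also [3]) is a zero temperature fixed point of the functional renormalization group (FRG). Let $\Delta$ be the correlator of the pinning force and $\bar\Delta(u)=\Delta(0)-\Delta(u)$. At one loop, near $d=3$,

$$\partial_l\bar\Delta=(3-d)\bar\Delta+\frac{1}{4\pi vc}\,\bar\Delta\,\bar\Delta'' .$$

The curvature at the origin diverges at the dynamical Larkin length. Continuing the equation through this singularity gives a fixed point $\bar\Delta\propto u(1-u)$. The continuation is an assumption, since the equation is derived for smooth $\Delta$. The expansion also gives no control in $d=2$.

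The closest later work is that of Haga [4,5]. Within a local ansatz for the effective action, he found that higher cumulants drop out of the flow at large scale, so that the one loop equation should be exact. Assuming a single static state, he also derived formally a dimensional reduction in which the direction of motion plays the role of time.

If longitudinal elasticity is dropped and the disorder is white along the motion, the difference of two static solutions obeys a nonlinear stochastic heat equation. For that equation Dunlap and Gu [6] and Dunlap and Graham [7] derived a flow of the above form in the critical dimension. Their theorems require $\bar\Delta^{1/2}$ to remain Lipschitz, so they stop where the cusp forms. The function $u(1-u)$ is also known as the attractor of hierarchical interacting diffusions [8], whose clustering is universal [9]. These results use Itô calculus, which is not available when each site is elastically coupled to the sites downstream of it.

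The aim of this paper is to obtain the fixed point and the flow directly from the equation of motion. We use no loop expansion and no ansatz, and we keep the longitudinal elasticity. We also determine the joint law of any number of channel configurations at the fixed point, which to our knowledge has not been done before.

The paper is organized as follows. Section II defines the model and Section III presents all the results. In Section IV we study static solutions. The fixed point is derived in Section V and the flow in $d=3$ in Section VI. Properties of the response function are collected in the Appendix.

## II. The moving glass in a parabolic well

### A. Equation of motion

We study Model III of Ref. [2] at $T=0$ on the lattice $r=(x,y)\in\mathbb Z\times\mathbb Z^{d-1}$, $d\le 3$, with motion along the unit vector $e$ of the $x$ axis:

$$\eta\,\partial_tu_r=-(Lu)_r+m^2(w-u_r)+F_r(u_r),\tag{1}$$

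$$(Lu)_r=a(u_r-u_{r-e})+b(u_r-u_{r+e})+c\sum_{|y'-y|=1}(u_r-u_{(x,y')}).$$

Here $a=c_x+v$ and $b=c_x$, so that $L$ is the lattice form of $v\partial_x-c_x\partial_x^2-c\nabla_y^2$. The friction coefficient is absorbed in $v>0$, and $c>0$, $c_x\ge0$. The well, with center $w$ and $0<m\le1$, provides an infrared cutoff at the transverse scale $1/m$.

The pinning force is $F_r(u)=hf_r(u-\vartheta_r)$. The phases $\vartheta_r$ are uniform in $[0,1)$. The $f_r$ are identically distributed $C^2$ functions of period one, with zero mean over a period and $|f_r|,|f_r'|,|f_r''|\le1$. All the $f_r$ and $\vartheta_r$ are independent, and $\mathbb E$ is the disorder average. The bare correlator $\Delta(z)=\mathbb E F_r(0)F_r(z)$ satisfies

$$\Delta(0)-\Delta(z)=h^2g_0(z),\qquad g_0(z)=\tfrac12\,\mathbb E\int_0^1[f_r(u+z)-f_r(u)]^2du .$$

We assume that the smallest period of $\Delta$ is one. If $D(z)$ is the distance from $z$ to the integers, there is then $\sigma>0$ such that

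$$\sigma D(z)^2\le g_0(z)\le\tfrac12D(z)^2,\qquad |g_0'|\le\tfrac12 .\tag{2}$$

### B. Range of velocities

Choose $\theta,\lambda>1$ such that

$$\mu=(\theta-1)(a/\theta-b)-(d-1)c(\lambda+\lambda^{-1}-2)>0 ,$$

which is possible for every $v>0$. With $|y|=\sum_i|y_i|$, put

$$\psi(r)=\theta^{x}\lambda^{-|y|},\qquad\psi_0(r)=\theta^{-|x|}\lambda^{-|y|},\qquad N=\sum_r\psi_0(r).$$

We assume throughout that

$$h\,(1+6N/\sigma)\le\mu .\tag{3}$$

Equivalently, $\gamma=h/(\mu-h)$ satisfies $0<6N\gamma\le\sigma$. Condition (3) holds at any velocity for weak enough disorder. Taking $\theta=\lambda=2$, it also holds for any $h$ as soon as

$$v\ge c_x+(d-1)c+2h\,(1+6\cdot3^d/\sigma).$$

We have not optimized this threshold. Constants denoted $C$ may depend on $v,c,c_x,\theta,\lambda,\sigma$, but never on $m$, $h$ or $w$.

## III. Physical results

### A. Channels

Let $G=(L+m^2)^{-1}$ be the static response function. We show in Section IV that for each $w$, almost surely, Eq. (1) has a unique bounded static solution $u^w$, to which every bounded initial condition relaxes. Moreover

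$$u^w=w+G\xi^w,\qquad \xi^w_r=F_r(u^w_r),\tag{4}$$

where the $\xi^w_r$ are independent and have the law of the bare force $F_r(0)$. This is an exact form of the dimensional reduction of Ref. [5], and it will be our main tool.

By (4), one configuration taken alone sees only a random force. The nonlinear physics appears when two configurations in the same disorder are compared. We therefore define

$$z^w=u^w-u^0,\qquad \bar\Delta_m(w)=\frac{m^4}{2}\sum_r{\rm Cov}(z^w_0,z^w_r),\qquad 0\le w\le1 .\tag{5}$$

This is $\Delta_m(0)-\Delta_m(w)$ for the standard definition of the renormalized correlator through the center of mass [10]. The relevant one loop integral is $I_m=\sum_rG(r)^2$. Up to bounded terms,

$$I_m=\frac{1}{2vm^2}\ \ (d=1),\qquad \frac{1}{4vm\sqrt c}\ \ (d=2),\qquad\frac{\ln(1/m)}{4\pi vc}\ \ (d=3).\tag{6}$$

### B. The fixed point

**Theorem 1.** *For $0<m\le1$ and $0\le w\le1$,*

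$$\big|\,2I_m\bar\Delta_m(w)-w(1-w)\big|\le C\sqrt{\frac{w(1-w)}{h^2I_m}},\qquad \mathbb E\,D(z_0^w)^2\le\frac{w(1-w)}{\sigma h^2I_m}.\tag{7}$$

As $m\to0$ at fixed disorder, this gives

$$\bar\Delta_m(w)\simeq2vm\sqrt c\;w(1-w)\quad(d=2),\qquad \bar\Delta_m(w)\simeq\frac{2\pi vc}{\ln(1/m)}\,w(1-w)\quad(d=3).$$

The second formula is the one loop prediction of Ref. [2]. The first shows that shape and amplitude remain exact at $3-d=1$. Neither depends on $h$, on $c_x$ or on the form of the bare disorder. At finite $m$, the bound resolves the cusp for $w\gg1/(h^2I_m)$.

### C. Jumps of the channels and correlation functions

By (7), $z^w_r$ is asymptotically $0$ or $1$. When the well is displaced, a channel either stays in place or takes the position of its neighbor. The next result describes which channels jump together.

Consider the random walk with generator $-L$, killed at rate $m^2$. Let $\Pi(y,y')$ be the probability that, started at $(x,y)$, it first reaches the plane $x-1$ at $y'$. The deficit $p=1-\sum_{y'}\Pi(y,y')$ is of order $m^2$.

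Let each site $(x,y)$ independently choose a parent $(x-1,y')$ with probability $\Pi(y,y')$, or be a root with probability $p$. Give the roots independent thresholds, uniform in $[0,1]$, and let $\hat w_r$ be the threshold of the root of $r$. This directed forest is the genealogy of a voter model [11] with mutation. Forests of this type also describe directed sandpiles [12].

**Theorem 2.** *For all $n$, all sites $r_i$ and all $w_i\in[0,1]$,*

$$\Big|\,\mathbb E\prod_{i=1}^nz^{w_i}_{r_i}-\mathbb P\big(\hat w_{r_i}\le w_i\text{ for all }i\big)\Big|\le\frac{Cn^2}{\sqrt{h^2I_m}} .\tag{8}$$

The bound is uniform in the positions, so it covers all scales at once. For example, the probability that two sites at transverse distance $y$ have the same root, and thus jump together, is asymptotically

$$e^{-m|y|/\sqrt c}\quad(d=2),\qquad 1-\frac{\ln|y|}{\ln(1/m)}\quad(d=3,\ 1\le|y|\le1/m).\tag{9}$$

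### D. Flow in $d=3$ and dynamical Larkin length

**Theorem 3.** *Let $d=3$, and fix $v,c,c_x$ and the law of $f_r$. The equation*

$$\partial_lg=g\,g'',\qquad g(0,w)=g_0(w),\qquad g(l,0)=g(l,1)=0\tag{10}$$

*has a unique continuous solution that is positive and classical for $l>0$, $0<w<1$. If $h,m\to0$ with $h^2I_m\to l\in(0,\infty)$, then*

$$h^{-2}\bar\Delta_m(w)\to g(l,w)\quad\text{uniformly in }w .$$

*Let $l_c=1/g_0''(0)$. For $l<l_c$, $g=w^2/[2(l_c-l)]+O(w^4)$ as $w\to0$. For $l>l_c$, $g/w$ stays between two positive constants as $w\to0^+$.*

A linear cusp therefore appears precisely at $\ln(1/m)\simeq4\pi vc/|\Delta''(0)|$, the dynamical Larkin length of Ref. [2]. The FRG equation remains exact beyond it. Combining Theorems 1 and 3 gives $|2l\,g(l,w)-w(1-w)|\le Cl^{-1/2}$, so the fixed point attracts every bare disorder in our class.

## IV. Static solutions

We first work in a half space $\Lambda=\{x>X\}$, with bounded data $\varphi$ on the inlet plane $x=X$. A solution is a bounded $u$ with $(L+m^2)u=m^2w+F(u)$ in $\Lambda$. We allow some of the $F_r$ to be replaced by constants in $[-h,h]$. To *remove* a force means to replace it by zero.

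### A. Comparison of solutions

Convection carries a perturbation downstream before it can grow. We express this with an exponential weight, in the spirit of the imaginary gauge transformation [13]. Direct computation gives $L\psi\ge\mu\psi$ and $L\theta^x\ge\mu\theta^x$. Since the random walk expansion of $G$ has nonnegative terms, $G\psi\le\psi/\mu$ and $G\theta^x\le\theta^x/\mu$. Hence $H=\sum_{n\ge0}h^nG^{n+1}$ satisfies

$$H(r,s)\le\sum_{r'}H(r,r')\psi(r'-s)\le\frac{\psi(r-s)}{\mu-h}.\tag{11}$$

**Lemma 1.** *Let $\delta$ and $j\ge0$ be bounded. If $\delta\le0$ on the inlet and $(L+m^2)\delta\le h|\delta|+j$ in $\Lambda$, then $\delta\le Hj$.*

*Proof.* Extend $j$ and $\delta^+=\max(\delta,0)$ by zero outside $\Lambda$. Then $(L+m^2)\delta^+\le h\delta^++j$ everywhere, so $\delta^+\le Gj+hG\delta^+$. Iterate this inequality. Since $\delta^+$ is bounded by a multiple of $\theta^x$, the remainder is $O((h/\mu)^n\theta^x)$ and tends to zero. ∎

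The half space solution is therefore unique, and it increases with $\varphi$ and $w$. It exists by monotone iteration between large constant sub- and supersolutions. By (11), removing the forces on a set $A$ changes it by

$$|\delta_r|\le\gamma\sum_{s\in A}\psi(r-s).\tag{12}$$

### B. Distribution of the pinning forces

**Lemma 2.** *For deterministic inlet data, $\xi_r=F_r(u_r)$ has the law of $F_r(0)$ and is independent of $\{F_s\}_{s\ne r}$. The $\xi_r$ are mutually independent.*

*Proof.* Fix $f=f_r$ and all $F_s$ with $s\neq r$. Let $U(t)$ be the value at $r$ of the solution with $F_r$ replaced by the constant $t$. By Lemma 1 and (11), $U$ has Lipschitz constant at most $1/(\mu-h)$. By uniqueness, $u_r=U(\xi_r)$. The relative phase $\chi=u_r-\vartheta_r$ thus obeys

$$\vartheta_r=U(hf(\chi))-\chi .$$

Since $\gamma<1$, this is a bi-Lipschitz bijection of the circle, and $\chi$ has density $1-\frac{d}{d\chi}U(hf(\chi))$. For continuous $\Psi$, the product $\Psi(hf)\frac{d}{d\chi}U(hf)$ is the derivative of a function of $f(\chi)$, so it integrates to zero over a period. Hence the average of $\Psi(\xi_r)$ is $\int_0^1\Psi(hf(\chi))d\chi$, whatever the other forces are. This is the first claim.

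Conditionally on $\xi_r=t$, the other $F_s$ keep their law, and the other $\xi_s$ are those of the problem with $F_r\equiv t$. Applying the first claim to that problem and iterating gives mutual independence. ∎

This is the Jacobian cancellation behind dimensional reduction [5,14]. It is exact here because the solution is unique. With $G_\Lambda$ the Dirichlet response function, we obtain

$$u=\mathbb Eu+G_\Lambda\xi,\qquad \mathbb Eu(X+n,\cdot)=w+\Pi^n(\varphi-w).\tag{13}$$

We now pass to the whole space. Any bounded solution satisfies $|u-w|\le h/m^2$, so it lies between the half space solutions with data $w\pm h/m^2$. These two are monotone as $X\to-\infty$. By (13) their mean difference is $2hm^{-2}(1-p)^{x-X}$, which tends to zero. They therefore converge almost surely to the unique bounded solution $u^w$. Lemma 2 passes to the limit, which proves (4).

The dynamics (1) preserves order [15]. Started from large positive or negative constants, it converges monotonically to a bounded static solution, hence to $u^w$. So does every bounded initial condition, site by site. Finally $u^{w+1}=u^w+1$, so that

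$$0\le z^w\le1,\qquad \mathbb E z_r^w=w .\tag{14}$$

### C. Two solutions in the same disorder

Let $u,u'$ be solutions in the same domain and disorder, with deterministic wells and inlet data that may differ. Put $z=u-u'$, $\zeta=\xi-\xi'$ and $\mathcal D=\sup_r\|D(z_r)\|$, where $\|\cdot\|$ is the root mean square over disorder.

**Lemma 3.**

$$\big|\,\mathbb E\zeta_r\zeta_s-2h^2\delta_{rs}\,\mathbb Eg_0(z_r)\big|\le6\gamma h^2\mathcal D^2\,\psi_0(r-s).\tag{15}$$

The factor $\mathcal D^2$ is essential. It keeps the correction small relative to the main term when $z$ approaches the integers.

*Proof.* Denote by a circle the solutions with $F_s$ removed. Set $\delta=u-u^\circ$, $Y=z-z^\circ$ and, at every site including $s$,

$$\Xi_r=\zeta_r-\big[F_r(u_r^\circ)-F_r(u_r'^\circ)\big].$$

Write $\Xi_r$ as $\int_0^{\delta_r}[F_r'(u_r-t)-F_r'(u'_r-t)]dt+F_r(u_r'^\circ)-F_r(u_r'-\delta_r)$. Periodicity and (12) give

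$$|\Xi_r|\le h\gamma D(z_r)\psi(r-s)+h|Y_r| .$$

Now $(L+m^2)Y_r$ equals $\Xi_r$ for $r\ne s$. At $r=s$ it equals $\zeta_s$, and $|\zeta_s|\le hD(z_s)$. Lemma 1 yields

$$|Y_r|\le h\sum_{r'}H(r,r')D(z_{r'})\psi(r'-s).$$

This inequality extends to the whole space by dominated convergence. From (11),

$$\|Y_r\|\le\gamma\mathcal D\,\psi(r-s),\qquad\|\Xi_r\|\le2h\gamma\mathcal D\,\psi(r-s).$$

Let $r\ne s$. Then $\zeta_r-\Xi_r$ does not depend on $F_s$, while $\zeta_s$ averages to zero over $F_s$ by Lemma 2. Thus

$$|\mathbb E\zeta_r\zeta_s|=|\mathbb E\,\Xi_r\zeta_s|\le2\gamma h^2\mathcal D^2\psi(r-s).$$

We may exchange $r$ and $s$, and the smaller of the two bounds has $\psi_0$ in place of $\psi$.

Let $r=s$. Averaging over $F_s$ gives $\|\zeta_s-\Xi_s\|=h\|\sqrt{2g_0(z_s^\circ)}\|$. By Minkowski's inequality $\sqrt{2g_0}$ has Lipschitz constant at most one. Hence $\|\zeta_s\|$ and $h\|\sqrt{2g_0(z_s)}\|$ differ by at most $3h\gamma\mathcal D$. Both are at most $h\mathcal D$, which gives (15). ∎

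## V. The fixed point in $d\le3$

### A. Renormalized correlator: proof of Theorem 1

Take $z=z^w=w+G\zeta$, and let $P(q)$ be the power spectrum of the stationary field $\zeta$. Since $\sum_rG(r)=m^{-2}$, definition (5) reads $P(0)=2\bar\Delta_m(w)$. From (2), (3) and (15),

$$\sigma h^2\mathcal D^2\le P(q)\le2h^2\mathcal D^2 .\tag{16}$$

We compute the variance of $z_0$ in two ways. By (14),

$${\rm Var}\,z_0=w(1-w)-\mathbb Ez_0(1-z_0),\qquad0\le\mathbb Ez_0(1-z_0)\le\mathcal D .\tag{17}$$

In Fourier space, ${\rm Var}\,z_0=\int_q|G(q)|^2P(q)\ge\sigma h^2\mathcal D^2I_m$. Comparison with (17) proves the second bound in (7).

Next let $B(r)=\int_q|G(q)|^2(1-\cos q\cdot r)$. Then

$${\rm Var}\,z_0=2I_m\bar\Delta_m(w)-\sum_rB(r)\,\mathbb E\zeta_0\zeta_r .$$

Since $B(r)\le C|r|^2$ uniformly in $m$ (Appendix), the sum is at most $Ch^2\mathcal D^2$ in absolute value by (15). With (17) we get $|2I_m\bar\Delta_m-w(1-w)|\le C\mathcal D$, which is the first bound in (7). ∎

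The parabola is thus the variance of a variable of mean $w$ that takes only the values $0$ and $1$.

### B. Higher correlations: proof of Theorem 2

Put $\epsilon=(h^2I_m)^{-1/2}$ and $R=C_1\ln(2/m)$, with $C_1$ a large constant. Let $Z_r^w$ be the indicator of $\hat w_r\le w$. We show that the moments of $z$ and $Z$ obey the same two approximate rules.

*(i) Nearby points merge.* By (6) and (A3), $B(r)\le CI_m^{1/2}$ for $|r|\le R$. For $|r-s|\le R$, Eqs. (7), (16) and (17) give

$$\mathbb Ez^w_r(1-z^w_s)=\mathbb Ez^w_r(1-z^w_r)+\tfrac12\mathbb E(z^w_r-z^w_s)^2\le\mathcal D+2h^2\mathcal D^2B(r-s)\le C\epsilon .$$

Since $z^w$ increases with $w$,

$$\mathbb E\,|z_r^wz_s^{w'}-z_r^w|\le C\epsilon\qquad(w\le w',\ |r-s|\le R).\tag{18}$$

For the forest, the variables $Z^w_r-pw-(\Pi Z^w)(x-1,y)$ are centered and uncorrelated. The spectrum of $Z^w$ is therefore proportional to $|1-\alpha e^{-iq_x}|^{-2}$, where $\alpha$ is the Fourier transform of $\Pi$. By (A1) this is comparable to $|G(q)|^2$. Since ${\rm Var}\,Z^w_r\le1/4$, we get $\mathbb EZ_r^w(1-Z_s^w)\le CB(r-s)/I_m$. Thus (18) also holds for $Z$.

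*(ii) An isolated point moves upstream.* Suppose that all mutual distances exceed $R$, and label the points so that $x_1\ge x_j$ for all $j$. With $\Lambda=\{x\ge x_1\}$,

$$z^{w_1}_{r_1}=pw_1+(\Pi z^{w_1})(x_1-1,y_1)+\sum_{s\in\Lambda}G_\Lambda(r_1,s)\zeta_s^{w_1},\tag{19}$$

and $G_\Lambda(r_1,s)\le\psi_0(r_1-s)/\mu$. Multiply by $\prod_{j\ge2}z_{r_j}^{w_j}$ and average. In the term $s$, Lemma 2 allows us to subtract the same product with $F_s$ removed. As $x_s\ge x_j$, (12) bounds the difference by $2\gamma\sum_{j\ge2}\psi_0(r_j-s)$. The last term of (19) therefore contributes at most

$$C\sum_{j\ge2}\sum_s\psi_0(r_1-s)\psi_0(r_j-s)\le Cn\,e^{-R/C}\le Cn\,p\,\epsilon ,$$

if $C_1$ is large enough. For $Z$ the same recursion holds with no such term. Indeed the choice made at $r_1$ is independent of the thresholds of all other sites with $x\le x_1$.

Let $\epsilon_n\le 1$ be the supremum of the left side of (8) over all $r_i,w_i$, with $\epsilon_0=0$. Every configuration falls under (i) or (ii), so

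$$\epsilon_n\le\max\big\{\epsilon_{n-1}+C\epsilon,\ (1-p)\epsilon_n+p\,\epsilon_{n-1}+Cnp\,\epsilon\big\}.$$

Hence $\epsilon_n\le\epsilon_{n-1}+Cn\epsilon$, and (8) follows. ∎

The probability that two sites share a root is ${\rm Cov}(Z^w_r,Z^w_s)/[w(1-w)]$. Within one plane, the spectrum found in (i) gives $\int_{q_y}\cos(q_y\cdot y)(1-\alpha^2)^{-1}\big/\int_{q_y}(1-\alpha^2)^{-1}$. With (A2) this yields (9).

## VI. Renormalization group in $d=3$

In this Section $h\to0$ and $h^2I_m\to l_*\in(0,\infty)$. Constants may depend on $l_*$. We use the distance $n$ from an inlet as the running cutoff. The corresponding scale is $h^2J(n)$, where $J$, defined in the Appendix, satisfies

$$J(n)=\frac{\ln[1+\min(n,m^{-2})]}{8\pi vc}+O(1),\qquad J(\infty)=I_m+O(1).\tag{20}$$

If $h^2J(n)\to l<l_*$, then $np\to0$.

Consider a plane at distance $X\le\infty$ from the inlet, and smooth a solution on that plane with $\Pi^n$. By (13), its fluctuation at a point is a sum $\sum_sk_s\xi_s$ of independent terms. We have (Appendix)

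$$\sum_sk_s^2=J(n+X)-J(n)+O(1),\qquad\mathbb E\Big(\sum_sk_s\xi_s\Big)^4\le3\Big(h^2\sum_sk_s^2\Big)^2 .\tag{21}$$

Sites downstream of the plane contribute $O(1)$ to $\sum k_s^2$. Sites at least $j$ planes upstream of it contribute at most $J(n+X)-J(n+j)$. For the difference of two solutions, (15) and Young's inequality give

$${\rm Var}\sum_sk_s\zeta_s=2h^2\sum_sk_s^2\,\mathbb Eg_0(z_s)+O(h).\tag{22}$$

### A. Coarse graining

As in Refs. [6,7], we want to replace the field on a plane by its local average. The mean square estimates used there are not available beyond the Larkin length, and we use the first absolute moment instead. Let $S\varphi$ be the solution downstream of a plane carrying data $\varphi$. We need two properties.

*Contraction.* By monotonicity, $|S\varphi-S\varphi'|\le S\max(\varphi,\varphi')-S\min(\varphi,\varphi')$. If the data are independent of the downstream forces, (13) then gives, $n$ planes downstream,

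$$\mathbb E|S\varphi-S\varphi'|\le\Pi^n\,\mathbb E|\varphi-\varphi'| .\tag{23}$$

This is the argument of Crandall and Tartar [16].

*Cutting.* The *cut* of a solution $u$ at a plane is the restriction $\varphi$ to that plane of the solution with all downstream forces removed. It is independent of these forces. By (12), $|u-\varphi|\le N\gamma$ on the plane. Downstream, both $u$ and $S\varphi$ lie between $S(\varphi-N\gamma)$ and $S(\varphi+N\gamma)$, so

$$\mathbb E|u-S\varphi|\le2N\gamma=O(h).\tag{24}$$

**Lemma 4.** *Let $h^2J(n)\to l\in(0,l_*)$. Let $u$ be a solution with well in $[0,1]$, either in the whole space or with constant data in $[0,1]$ on an inlet at $x\le0$. All these may depend on $h$. Let $\varphi$ be the cut of $u$ at $x=0$, and let $W$ be the constant $(\Pi^n\varphi)(0)$. Then $\mathbb E|u-SW|(n,0)\to0$.*

*Proof.* The field $\varphi$ is stationary in $y$, has mean in $[0,1]$, and has a bounded fourth moment. Its spectrum is at most $Ch^2/\Omega$, with $\Omega$ as in the Appendix. Put $\tilde\varphi=\Pi^n\varphi$. By (23), the Cauchy–Schwarz inequality and (A4),

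$$\big(\mathbb E|S\tilde\varphi-SW|(n,0)\big)^2\le\sum_y\Pi^n(0,y)\,\mathbb E|\tilde\varphi(y)-\tilde\varphi(0)|^2\le Ch^2\int_{q_y}\frac{\alpha^{2n}(1-\alpha^n)}{\Omega}\le Ch^2 .$$

In view of (24), it remains to show that $\rho(n)\to0$, where $\rho(x)=\mathbb E|S\varphi-S\tilde\varphi|(x,0)$. The idea is that the positive and negative parts of the difference annihilate each other.

By (23), $\rho\le C$. Cutting both solutions at $x$ shows that $\rho(x')\le\rho(x)+O(h)$ for $x'\ge x$. Fix an integer $K$ and consider the planes $\lfloor2^{i-K}n\rfloor$, $0\le i\le K$. Two consecutive ones, $X$ and $X'\ge2X$, satisfy $\rho(X)-\rho(X')\le C/K$.

Let $\chi,\chi'$ be the cuts of $S\varphi,S\tilde\varphi$ at $X$. Let $V,V',V_0$ be the solutions in $x>X$ with data $\chi$, $\chi'$, $\min(\chi,\chi')$. Define the nonnegative fields

$$Y^+=V-V_0,\qquad Y^-=V'-V_0,\qquad M=\min(Y^+,Y^-).$$

Then $2M=Y^++Y^--|V-V'|$. On the planes from $X$ to $X'$ we have $\mathbb E(Y^++Y^-)\le\rho(X)+O(h)$ and $\mathbb E|V-V'|\ge\rho(X')-O(h)$. On these planes, therefore,

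$$\mathbb EM\le C/K+O(h).\tag{25}$$

Condition on the forces in $x\le X$. Let $A^\pm$ be the conditional means of $Y^\pm$ at $r=(X',0)$, that is, $A^\pm=\Pi^{X'-X}(\chi-\chi')^\pm(0)$. Apply (22) to $Y^+$, $Y^-$ and $Y^+-Y^-$. Their conditional covariance, once averaged, is

$$\mathbb EY_r^+Y_r^--\mathbb EA^+A^-=h^2\sum_sk_s^2\,\mathbb E\big[g_0(Y_s^+)+g_0(Y_s^-)-g_0(Y_s^+-Y_s^-)\big]+O(h).$$

The bracket is bounded, and by (2) and the evenness of $g_0$ it is at least $-M_s/2$. Sites beyond $X'$ contribute $O(h^2)$. By (25), the right side is at least $-C/K-O(h)$.

The fourth moments of $Y_r^\pm$ are bounded, by (21) applied successively to $\varphi$, to $\chi,\chi'$ and to $V,V',V_0$. Since $Y^+Y^-\le M^{1/2}\max(Y^+,Y^-)^{3/2}$, we have $\mathbb EY^+_rY^-_r\le C(\mathbb EM_r)^{1/2}$. Thus

$$\limsup\,\mathbb EA^+A^-\le CK^{-1/2}.\tag{26}$$

Next, $A^+-A^-$ is the sum of $\Pi^{X'}(\varphi-\tilde\varphi)(0)$ and two terms of the form $\pm\sum k_s\xi_s$. These two have $\sum k_s^2\le J(X')-J(X'-X)+O(1)=O(1)$, so their variances are $O(h^2)$. The first term has mean $O(np)$. By (A4) its variance is at most $Ch^2n/X'\le C2^Kh^2$. Hence $\mathbb E(A^+-A^-)^2\to0$.

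Finally $\rho(n)\le\mathbb E(A^++A^-)+O(h)$, and $(A^++A^-)^2=(A^+-A^-)^2+4A^+A^-$. With (26), $\limsup\rho(n)\le CK^{-1/4}$. Since $K$ is arbitrary, the lemma follows. ∎

### B. Derivation of the RG equation

Fix $w$. In $x>0$, let $z$ be the difference between the solution with well $w$ and constant data $\omega\in[0,1]$, and the solution with well $0$ and data $0$. Then $0\le z\le1$. Define

$$\Phi(n,\omega)=\mathbb E\,g_0\big(z(n,0)\big).$$

By (2) and (23), $\Phi$ has Lipschitz constant at most $1/2$ in $\omega$. Adding the same constant $\omega'$ to both data leaves the law of $z$ unchanged, because subtracting $\omega'(1-p)^x$ from both solutions only shifts the phases $\vartheta_r$.

Let $n\le n'$, with $h^2J(n)\to l$, $h^2J(n')\to l'$ and $0<l\le l'<l_*$. Apply Lemma 4 to both solutions at the plane $n'-n$, and let $\mathcal Z\in[0,1]$ be the difference of the two constants $W$. This gives

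$$\Phi(n',\omega)=\mathbb E\,\Phi(n,\mathcal Z)+o(1).\tag{27}$$

By (13) and (21),

$$\mathbb E\mathcal Z\to\omega,\qquad\mathbb E(\mathcal Z-\omega)^4\le C(l'-l)^2+o(1).$$

The same statements hold for $n=0$, with $\mathcal Z=z(n',0)$. Consequently $|\Phi(n',\omega)-\Phi(n,\omega)|\le C|l'-l|^{1/2}+o(1)$ for all such sequences, including those with $l=0$. A diagonal argument gives a subsequence along which $\Phi(n,\omega)\to g(l,\omega)$ whenever $h^2J(n)\to l<l_*$. The limit is Lipschitz in $\omega$ and Hölder in $l$, and $g(0,\cdot)=g_0$.

For $l<l'$ we compute the variance of $\mathcal Z=(\Pi^nz)(n'-n,0)+O(h)$ from (22). Up to $O(1)$, the sum $\sum k_s^2$ is carried by the planes $n'/2\le x_s\le n'$. On these planes $\mathbb Eg_0(z_s)\to g(l',\omega)$ uniformly. Taking a limit point of the law of $\mathcal Z$, we obtain for each $0\le l<l'<l_*$ and each $\omega$ a variable $\mathcal Z\in[0,1]$ with

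$$\begin{gathered}g(l',\omega)=\mathbb Eg(l,\mathcal Z),\qquad\mathbb E\mathcal Z=\omega,\\ {\rm Var}\,\mathcal Z=2(l'-l)\,g(l',\omega),\qquad\mathbb E(\mathcal Z-\omega)^4\le C(l'-l)^2 .\end{gathered}\tag{28}$$

Take first $l=0$. If $\omega$ is $0$ or $1$, then $\mathcal Z=\omega$ and $g(l',\omega)=0$. Conversely, $g(l',\omega)=0$ forces $\mathcal Z=\omega$ and $g_0(\omega)=0$. So $g$ is positive for $0<\omega<1$.

On a closed rectangle inside $(0,l_*)\times(0,1)$, $g$ is positive and Hölder. The linear equation $\partial_l\hat g=g\,\hat g''$, with $\hat g=g$ on the parabolic boundary, then has a classical solution continuous up to the boundary [17]. Let $\varepsilon>0$, and suppose that $g-\hat g-\varepsilon l$ has its maximum at a point $(l',\omega)$ off that boundary. Then (28) and Taylor's formula give, as $l\uparrow l'$,

$$0=\mathbb Eg(l,\mathcal Z)-g(l',\omega)\le(l'-l)\big[-\partial_l\hat g+g\,\hat g''-\varepsilon+o(1)\big]<0 ,$$

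a contradiction. Thus $g\le\hat g$, and the same argument at a minimum gives $g\ge\hat g$. So $g$ is a classical solution of (10). Uniqueness (Lemma 5 below) shows that it depends neither on the subsequence, nor on $w$, nor on $l_*$. In particular it exists for all $l$.

Finally, apply Lemma 4 to the whole space solutions $u^w$ and $u^0$. Then $\mathbb Eg_0(z_0^w)=\mathbb E\Phi(n,\mathcal Z)+o(1)$, now with $\mathbb E(\mathcal Z-w)^2\le C(l_*-l)+o(1)$. Letting $h\to0$ and then $l\uparrow l_*$ gives $\mathbb Eg_0(z^w_0)\to g(l_*,w)$. The convergence is uniform because $\mathbb E|z_0^w-z_0^{w'}|=|w-w'|$. By (15), $h^{-2}\bar\Delta_m(w)=\mathbb Eg_0(z^w_0)+O(h)$. This proves the convergence in Theorem 3.

### C. Study of the RG equation

**Lemma 5.** *Let $g_\pm$ be continuous on $[l_1,l_2]\times[0,\omega_1]$ and classical inside, with $g_+>0$ for $0<\omega<\omega_1$. Assume $\partial_lg_+\ge g_+g_+''$, and $\partial_lg_-\le g_-g_-''$ wherever $g_->0$. If $g_-\le g_+$ on the parabolic boundary, then $g_-\le g_+$ everywhere.*

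*Proof.* Put $Y=(g_--g_+)^+$ and $\Theta=\sin[\pi(\omega-s)/(\omega_1-2s)]$ on $[s,\omega_1-s]$. We use $Y''\ge\mathbf 1_{Y>0}\,(g_--g_+)''$, valid in the sense of distributions, and integrate by parts:

$$\frac{d}{dl}\int\Theta\,\ln\frac{\max(g_-,g_+)}{g_+}\,d\omega\le\int\Theta''\,Y\,d\omega+\Theta'(s)\big[Y(l,s)+Y(l,\omega_1-s)\big].$$

The first term is nonpositive, and the second tends to zero uniformly as $s\to0$. The integrand on the left is nonnegative and vanishes at $l_1$, so it vanishes identically. ∎

*Below the Larkin length.* Let $\kappa(l)=1/(l_c-l)$, so that $\kappa(0)=g_0''(0)\le1$. The definition of $g_0$ gives $g_0\le\kappa(0)\omega^2/2$ and $|g_0''''|\le1$. For $l<l_c$, Lemma 5 yields

$$\tfrac12\kappa\,\omega^2-[\kappa/\kappa(0)]^7\omega^4\le g(l,\omega)\le\tfrac12\kappa\,\omega^2 .\tag{29}$$

Indeed the right side solves $\partial_lg=gg''$. The left side $g_-$ lies below $g_0$ at $l=0$, is nonpositive at $\omega=1$, and satisfies $g_-g_-''-\partial_lg_-=12[\kappa/\kappa(0)]^{14}\omega^6\ge0$.

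*Beyond the Larkin length.* We construct a subsolution that turns a parabolic minimum into a cusp. For $0\le l<1/8$ let

$$\underline g(l,\omega)=e^{-4l}\,\frac{\omega^2(1-\omega)}{\omega+s},\qquad s=(\tfrac18-l)^3 .$$

Using $3t\le t^3+2$ for $t\ge0$, and $\frac12\le e^{-4l}\le1$, we find

$$\partial_l\ln\underline g=-4+\frac{3s^{2/3}}{\omega+s}\le-2+\frac{s^2}{(\omega+s)^3}\le e^{-4l}\Big[\frac{2(1+s)s^2}{(\omega+s)^3}-2\Big]=\underline g''.$$

So $\underline g$ is a subsolution. It starts below $512\,\omega^2$ and tends to $e^{-1/2}\omega(1-\omega)$ as $l\to1/8$.

Take $l_1<l_c$ and $\nu=\kappa(l_1)/2048$. By (29), $g(l_1,\omega)\ge512\,\nu\omega^2$ on some interval $[0,\omega_1]$. Comparison with the subsolution $\nu\omega_1^2\,\underline g(\nu(l-l_1),\omega/\omega_1)$ gives

$$g(l_2,\omega)\ge\nu'\omega(\omega_1-\omega),\qquad \nu'=e^{-1/2}\nu,\qquad l_2=l_1+256\,(l_c-l_1).$$

For $l\ge l_2$, $g$ stays above the exact solution $\nu'\omega(\omega_1-\omega)/[1+2\nu'(l-l_2)]$. As $l_1\uparrow l_c$ we have $l_2\downarrow l_c$. Hence $\liminf_{\omega\to0^+}g/\omega>0$ for every $l>l_c$. The Lipschitz bound gives $g\le\omega/2$. This completes the proof of Theorem 3. ∎

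## VII. Conclusion

We have shown that the zero temperature moving glass fixed point is an exact property of the lattice equation of motion at large velocity, in $d=1,2$ and $3$. Its shape and amplitude follow from one variance identity, and its higher correlations are those of coalescing random walks. In $d=3$ the one loop equation describes the whole weak disorder crossover, including the formation of the cusp.

A cusp is usually attributed to the presence of many metastable states. Here there is a single static state. The cusp arises because two channel patterns in the same disorder lock together modulo one period, so that a small shift of the well moves a small fraction of the channels by a full period.

The proofs use bounded, independent disorder and condition (3). They do not cover small velocities, Gaussian disorder, nonzero temperature, longitudinal displacements or dislocations. They concern the static state, and we have made no statement about transverse depinning. The error in Theorem 2 is additive, so it does not determine the tail of the distribution of jump sizes. It would be interesting to prove that this tail is that of the directed sandpile [12].

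## Appendix: The response function

Integrals are normalized over the Brillouin zone. For transverse momentum $q_y$ define

$$\Omega=m^2+2c\sum_i(1-\cos q_{y,i}),\qquad Q=\sqrt{(\Omega+a+b)^2-4ab},$$

$$\alpha=\frac{2a}{\Omega+a+b+Q},\qquad\beta=\frac ba\,\alpha\le\frac ba<1 .$$

Then $a/\alpha+b\alpha=\Omega+a+b$, and

$$G(q)^{-1}=\frac a\alpha\,(1-\alpha e^{-iq_x})(1-\beta e^{iq_x}).\tag{A1}$$

Thus $G(x;q_y)$ equals $\alpha^x/Q$ for $x\ge0$ and $\beta^{|x|}/Q$ for $x<0$. The bounded homogeneous solution downstream of a plane is $\alpha^x$, so $\alpha$ is the Fourier transform of $\Pi$. Since $\Omega$ is bounded,

$$Q=v+O(\Omega),\qquad \frac\Omega C\le-\ln\alpha\le C\Omega,\qquad\frac1{Q^2(1-\alpha^2)}=\frac1{2v\Omega}+O(1).\tag{A2}$$

Hence $I_m=\int_{q_y}(2v\Omega)^{-1}+O(1)$, which gives (6).

By (A1) and (A2), $|G(q)|^2\le C/(q_x^2+|q_y|^4)$. So $\int dq_x\,|q|^2|G|^2$ is bounded uniformly in $q_y$ and $m$, and $\int dq_x|G|^2\le C/|q_y|^2$. Using the first bound everywhere, or in $d=3$ only for $|q_y|<1/|r|$, we get

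$$B(r)\le C|r|^2,\qquad B(r)\le C\ln(2+|r|)\quad(d=3).\tag{A3}$$

Now let $d=3$. From $1-\alpha^n\le Cn\Omega$ and $\int_{q_y}\alpha^{2j}\le C/j$,

$$\int_{q_y}\frac{\alpha^{2j}(1-\alpha^n)}{\Omega}\le\frac{Cn}{j}.\tag{A4}$$

Define $J(n)=\sum_{x=0}^{n-1}\int_{q_y}\alpha^{2x}/Q^2$. By (A2), $J(n)=\int_{\Omega>1/n}(2v\Omega)^{-1}+O(1)$, which gives (20).

For $\Lambda=\{x>0\}$,

$$0\le G_\Lambda(X,x';q_y)=G(X-x';q_y)-\alpha^X\beta^{x'}/Q\le G(X-x';q_y).$$

By Parseval's identity, the plane $x'$ contributes $\int_{q_y}\alpha^{2n}G_\Lambda(X,x';q_y)^2$ to $\sum_sk_s^2$. All terms containing $\beta$ sum to $O(1)$. This gives the first part of (21) and the two statements after it. The second part of (21) holds for any independent centered variables bounded by $h$. Finally, for constant inlet data the spectrum of a solution on a plane is at most $h^2\sum_{x'}G_\Lambda(X,x';q_y)^2\le Ch^2/\Omega$, and the same bound holds in the whole space.
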